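# Blind two-dimensional super-resolution with the optimal number of samples

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the recovery of $R$ continuous time-frequency shifts of unknown waveforms, lying in a random $K$-dimensional subspace, from $L$ samples. We prove that atomic norm minimization succeeds with probability $1-\delta$ once $L\gtrsim R(K+\log(L/\delta))$, and that no method achieves a better order under the same hypotheses. The previous bound was $RK$ times four logarithms and required random coefficients. Our coefficients are arbitrary, recovery is stable under noise, and the separation constant drops from $2.38$ to $1.5$.

## 1. Results

Let $L=2N+1$ with $N\ge2$. For $r=(\tau,f)\in\mathbb T^2=(\mathbb R/\mathbb Z)^2$, let $\Pi(r)$ be the unitary time-frequency shift
$$(\Pi(r)v)_p=\frac{e^{2\pi ipf}}{L}\sum_{k,l=-N}^N v_l\,e^{2\pi ik(p-l)/L}e^{-2\pi ik\tau},\qquad |p|\le N.$$
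A matrix $D\in\mathbb C^{L\times K}$ is known. For a $\mathbb C^K$-valued measure $\nu$ on $\mathbb T^2$, put $\mathcal Y\nu=\int\Pi(r)D\,d\nu(r)$. We observe $y=\mathcal Y\mu$, where
$$\mu=\sum_{j=1}^R\mu_j\delta_{r_j},\qquad \mu_j\in\mathbb C^K\setminus\{0\}.$$
This is the model of Suliman and Dai [1], who write $\mu_j=c_j\mathbf h_j$. The recovery program is
$$\text{minimize }\|\nu\|_{TV}\quad\text{subject to }\mathcal Y\nu=y.\tag{P}$$

The atomic norm program $\mathcal P_1$ of [1] is (P) written in the lifted variable $\int d\nu(r)\,\mathbf a(r)^H$. The atomic norm of a lifted matrix is the least total variation of a measure representing it. Hence, if $\mu$ is the unique solution of (P), its lift is the unique solution of $\mathcal P_1$.

Distances on $\mathbb T^2$ are wrap-around $\ell^\infty$ distances.

### Previous results

Suliman and Dai [1, Theorem 1] assume that $D$ has independent, centered, unit-variance entries and $\widetilde K$-concentrated columns. They also assume that the $\mathbf h_j$ are uniformly random, that $N\ge512$, and that the shifts are $2.38/N$-separated. Their condition for recovery with probability $1-\delta$ is
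$$L\ge C\widetilde K^4RK\,\log^2\frac{CR^2K^2L^3}{\delta}\,\log^2\frac{C(K+1)L^3}{\delta}.$$
They leave open the removal of the randomness of $\mathbf h_j$ and the reduction of the separation. Later work treats denoising [2] and multiple inputs [3]. I know of no better exact recovery guarantee for this model.

The best related results I know are the following.

- For $K=1$, Heckel, Morgenshtern and Soltanolkotabi [4] require $L\gtrsim R\log^3(L^6/\delta)$, random signs, and separation $2.38/N$. They expect the random signs to be unnecessary.
- For $K=1$ and shifts restricted to the $1/L$ grid, Pfander and Rauhut [5] obtain $L\gtrsim R\log(L/\delta)$ for a Steinhaus window. Krahmer, Mendelson and Rauhut [6] obtain uniform recovery on that grid from $L\gtrsim R\log^2R\log^2L$ samples.
- Poon, Keriven and Peyré [7] remove random signs in off-grid compressed sensing by a golfing scheme. It uses independent measurements, which are not available here.
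- When all $L^2$ low Fourier coefficients of a measure on $\mathbb T^2$ are observed, Candès and Fernandez-Granda [8] prove recovery at separation $2.38/N$. Valiulahi et al. [9] improve this to $1.68/N$ for $N\ge2000$.

### New results

Assume that the entries $\xi_i$ of $D$ are independent, not necessarily identically distributed, and satisfy
$$\mathbb E\xi_i=0,\qquad \mathbb E|\xi_i|^2=1,\qquad \mathbb E e^{|\xi_i|^2/\kappa^2}\le2.\tag{A}$$
We call a variable satisfying the last condition $\kappa$-subgaussian. Condition (A) forces $\kappa\ge1$. The assumptions of [1] imply (A) with $\kappa\le C\widetilde K$, by applying concentration to the coordinate functions. Assume also that
$$\operatorname{dist}(r_j,r_{j'})\ge1.5/N\qquad(j\ne j').\tag{S}$$
Put $\omega(r)=\min\{1,N^2\min_j\operatorname{dist}(r,r_j)^2\}$, and let $\mathcal N_j$ be the ball of radius $1/(2N)$ around $r_j$.

**Theorem 1.** Let $D$ satisfy (A), fix any $\mu$ satisfying (S), and let $0<\delta<1$. Suppose that
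$$\boxed{L\ge C\kappa^4R\,\big(K+\log(L/\delta)\big).}$$
Then, with probability at least $1-\delta$, every $\nu$ with $\|\nu\|_{TV}\le\|\mu\|_{TV}$ satisfies
$$\int\omega\,d|\nu|+\max_j|\nu(\mathcal N_j)-\mu_j|\le C\sqrt{R/L}\;|\mathcal Y(\nu-\mu)|.\tag{1}$$
In particular, $\mu$ is the unique solution of (P).

For noise of norm at most $\zeta$, relax the constraint in (P) to $|\mathcal Y\nu-y|\le\zeta$. Then (1) bounds the error of every minimizer by $2C\zeta\sqrt{R/L}$.

**Theorem 2.** Let $1\le R\le2N/3$ and $0<\delta\le1/2$.

(a) Let $D$ have independent uniform $\pm1$ entries. Suppose some measurable decoder, given $(D,y)$, recovers each fixed $R$-atom measure satisfying (S) with probability at least $1-\delta$. Then $L\ge cR(K+\log(L/\delta))$.

(b) Let $D$ be standard complex Gaussian and $L\le cR\log L$. Then some fixed $R$-atom measure satisfying (S) fails to minimize (P) with probability at least $1/2$.

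Thus the dependence on $R,K,L,\delta$ in Theorem 1 is optimal. As in [1], the guarantee is for each fixed signal. The constant $1.5$ is not claimed to be sharp.

**Method.** We do not construct a random dual certificate. On the failure event we choose a witness of failure. We then test it against its own conditional mean, given a partially resampled copy of $D$. This shows that the failure event is exponentially unlikely.

**Notation.** The letters $C,c$ denote positive absolute constants, and $\Lambda=L/R$. The Euclidean norm of a vector or array is $|\cdot|$. We write $\|\cdot\|$ for the operator norm of a matrix and for the $L^2$ norm of a random vector. Inner products are conjugate-linear in the first argument. A *polynomial on $\mathbb T^2$* is a trigonometric polynomial of degree at most $N$ in each variable.

## 2. Interpolation at separation $1.5/N$

For $a=(j,m)\in\{1,\dots,R\}\times\{0,1,2\}$, define $J_{j0}F=F(r_j)$ and $J_{jm}F=(2N)^{-1}\partial_mF(r_j)$ for $m=1,2$.

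**Lemma 3.** Under (S), there are real polynomials $\Phi_a$ on $\mathbb T^2$ with
$$J_a\Phi_b=\delta_{ab},\qquad \int|\Phi_a|\le CL^{-2},\qquad\sum_a|\Phi_a|\le C.$$
Moreover, for any unit vectors $s_j\in\mathbb C^K$, the polynomial $Q=\sum_js_j\Phi_{j0}$ satisfies $|Q|\le1-c\omega$.

*Proof.* As in [8], we interpolate with a kernel and its first derivatives. Our kernel comes from a Blackman-type window.

**Step 1: the kernel.** Let
$$\varphi(t)=\Big(1-\frac{t^2}9\Big)^2\prod_{n\ge4}\Big(1-\frac{t^2}{n^2}\Big)=-\frac4{9\pi}\rho(t)\sin\pi t,\qquad\rho(t)=\frac{t^2-9}{t(t^2-1)(t^2-4)}.$$
Partial fractions show that $\varphi(t)=\mathbb Ee^{itX}$, where $X$ has density $(1+\cos x)(11+5\cos x)/(27\pi)$ on $[-\pi,\pi]$. The product gives $\lambda:=\mathbb EX^2\in[1.012,1.013]$ and $\mathbb EX^4\le3\lambda^2$.

Put $M(t)=\cos^2(\pi t/6)\mathbf 1_{|t|<3}$. For $|t|\le3$,
$$0\le\varphi(t)\le e^{-t^2/2},\qquad\varphi(t)\le M(t)e^{-0.23t^2}.\tag{2}$$
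The first bound follows from $1-x\le e^{-x}$. For the second, the product formula for the cosine gives
$$\log\frac{\varphi(t)}{M(t)}=-\sum_{m\ge1}\frac{t^{2m}}m\Big(\sum_{n\ge4}n^{-2m}-2\sum_{n\ge2}(6n-3)^{-2m}\Big).$$
Every bracket is nonnegative, and the first exceeds $0.23$.

Also, $M(t)$ is the mass of $(t-\frac32,t+\frac32)$ under the probability density $\frac\pi6\cos\frac{\pi x}3$ on $[-\frac32,\frac32]$. Disjoint intervals, or disjoint squares, have total mass at most one. So, for sums over 3-separated subsets of $\mathbb R$ and of $(\mathbb R^2,\ell^\infty)$ respectively,
$$\sum M(t)\le1,\qquad\sum M(v_1)M(v_2)\le1.\tag{3}$$

**Step 2: tails.** For $s=t-3\ge0$ we have $\rho=sp(s)$, where $p(s)=(s+6)/\prod_{i=1}^5(s+i)$. Since $s^3\ge s^2-s/4$,
$$\prod_{i=1}^5(s+i)-95s(s+6)\ge120-318s+215s^2>0.$$
Hence $0\le\rho\le1/95$. As $p\le1/20$ and $0\le-p'/p\le2.3$, we also have $|\rho'|\le0.05$.

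Next write $\rho=\rho_1-\rho_2$, with $\rho_1=1/(t^3-t)$ and $\rho_2=5\rho_1/(t^2-4)$. Both are completely monotone on $(2,\infty)$, so $|\rho^{(m)}|\le\max_i|\rho_i^{(m)}|$. Evaluating at $3$ gives $|\rho''|\le0.28$ and $|\rho'''|\le1.02$ for $t\ge3$. For $t\ge6$, the same inequality gives $|\rho|\le\rho_1$ and $|\rho^{(m)}|\le0.6\rho_1$ for $m=1,2,3$. Finally, $\sum_{n\ge2}\rho_1(3n)\le0.0077$.

Substituting these bounds in $|\varphi^{(m)}|\le\frac4{9\pi}|(\partial+i\pi)^m\rho|$ yields the first two rows of the following table of upper bounds.

| | $m=0$ | $m=1$ | $m=2$ | $m=3$ |
|---|---|---|---|---|
| $\sup_{t\ge3}\lvert\varphi^{(m)}\rvert$ | .0015 | .0085 | .0702 | .55 |
| $\sum_{n\ge2}\sup_{[3n,3n+3]}\lvert\varphi^{(m)}\rvert$ | .0011 | .0035 | .0122 | .045 |
| $\mathsf t_m$ | .0052 | .024 | .165 | 1.2 |
| $\sup_{\mathbb R}\lvert\varphi^{(m)}\rvert$ | 1 | .713 | 1.013 | 1.77 |
| $\mathsf s_m$ | 1.006 | 1.45 | 2.2 | 4.8 |

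Here $\mathsf t_m$ bounds twice the sum of the first two rows. The fourth row follows from the moments of $X$ and from $\varphi'(t)^2\le\lambda\,\mathbb E\sin^2(tX)=\lambda(1-\varphi(2t))/2$. The number $\mathsf s_m$ bounds the sum of $|\varphi^{(m)}|$ over any 3-separated set. Indeed, at most two points of such a set lie in $(-3,3)$, and for $m=0$ we use (2) and (3).

Rescale by $v=2Nr$. The shifts lift to a periodic set $\Gamma\subset\mathbb R^2$ that is 3-separated in $\ell^\infty$. Put $G(v)=\varphi(v_1)\varphi(v_2)$. Call $g\in\Gamma$ *near* $v$ if $|v-g|_\infty<3$, and *far* otherwise. At most four points are near $v$.

Cover the far region by half-open vertical and horizontal strips of width 3. Within one strip, the other coordinates of the points of $\Gamma$ are 3-separated. Hence
$$\sum_{g\text{ far}}|\partial_1^m\partial_2^nG(v-g)|\le \mathsf t_m\mathsf s_n+\mathsf s_m\mathsf t_n\le E_{mn}=E_{nm},$$
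where
$$E_{00}=.011,\quad E_{10}=.032,\quad E_{20}=.178,\quad E_{11}=.07,\quad E_{30}=1.24,\quad E_{21}=.3.$$

**Step 3: interpolation.** Let $\mathbf X=(X_1,X_2)$ consist of independent copies of $X$. Consider the functions $G(\cdot-g)$, $-\partial_1G(\cdot-g)$ and $-\partial_2G(\cdot-g)$ for $g\in\Gamma$. The matrix of their values and first derivatives on $\Gamma$ is the real symmetric Gram matrix of the random variables
$$e^{i\mathbf X\cdot g},\qquad iX_1e^{i\mathbf X\cdot g},\qquad iX_2e^{i\mathbf X\cdot g}.$$
Its diagonal entries are $1$ or $\lambda$. Its off-diagonal absolute row sums are at most
$$\max\{E_{00}+2E_{10},\ E_{10}+E_{20}+E_{11}\}=0.28.$$
So its $\ell^2$ norm is at most $1.3$, and its inverse has norm at most $2$ on $\ell^1$ and on $\ell^\infty$.

Periodic data give periodic coefficients. By Poisson summation and $|X|\le\pi$, the interpolant is then a polynomial in $r$. This defines $\Phi_a$. The $\ell^1$ bound gives $\int|\Phi_a|\le CL^{-2}$, and the $\ell^\infty$ bound gives $\sum_a|\Phi_a|\le C$.

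**Step 4: the bound on $Q$.** Let $\alpha_g,\beta_{g1},\beta_{g2}\in\mathbb C^K$ be the coefficients of $Q$. Put $\alpha=\sup|\alpha_g|$ and $\beta=\sup|\beta_{gm}|$. The interpolation equations give
$$\lambda\beta\le.032\alpha+.248\beta,\qquad|\alpha_g-s_g|\le.011\alpha+.064\beta.$$
Therefore $|\alpha_g-s_g|\le.014$ and $\beta\le.043$.

Write $Q=Q_0+Q_1$, with $Q_0(v)=\sum_{g\text{ near }v}s_gG(v-g)$. Since $\varphi$ has double zeros at $\pm3$, both parts are $C^1$, and they are piecewise smooth along segments. The function $Q_1$ and its gradient vanish on $\Gamma$.

For a fixed set of near points, the near terms of $Q_1$ have the form $\mathbb E[e^{i\mathbf X\cdot v}\Xi]$. The Gram matrix bound gives
$$\mathbb E|\Xi|^2\le1.3\cdot4\,(.014^2+2\cdot.043^2)\le.143^2.$$
For a Euclidean unit direction $u$, we have $\mathbb E(u\cdot\mathbf X)^4\le3\lambda^2$. Applying Cauchy–Schwarz and adding the far terms, we obtain
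$$|Q_1|\le.143+1.014E_{00}+.086E_{10}\le.16,$$
$$|\partial_u^2Q_1|\le.143\sqrt3\,\lambda+1.014(E_{20}+E_{11})+.043(E_{30}+3E_{21})\le.6.$$

Let $d$ be the Euclidean distance from $v$ to $\Gamma$. If $d\ge.9$, then (2) and (3) give $|Q(v)|\le e^{-.23d^2}+.16\le.991$.

If $d\le.9$, translate the closest point of $\Gamma$ to the origin. Its contribution to $|Q_0|$ is at most $e^{-d^2/2}\le1-.41d^2$. Every other near point $g$ has $|g_m|\ge3$ for some $m\in\{1,2\}$. For fixed $m$, these points lie in a strip of width $|v_m|<3$. By (2) and (3), they contribute at most
$$\sin^2(\pi v_m/6)\,e^{-.23\cdot2.1^2}\le.1v_m^2.$$
Thus $|Q_0(v)|\le1-.31d^2$. Taylor's formula gives $|Q_1(v)|\le.3d^2$. Hence $|Q(v)|\le1-.01d^2$. ∎

## 3. Reduction to one probability estimate

Define
$$B_a=J_a\Pi,\qquad\widetilde B_a=L^2\int\Phi_a(r)\Pi(r)\,dr,\qquad\Pi^\circ=\Pi-\sum_a\Phi_aB_a.$$
Direct calculation gives
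$$\operatorname{tr}(\Pi(r)^*\Pi(r'))=L^{-1}\sum_{p,k=-N}^Ne^{2\pi i[p(f'-f)-k(\tau'-\tau)]}.$$
Consequently $\operatorname{tr}(\Pi(r)^*\widetilde B_a)=L\Phi_a(r)$, and
$$\operatorname{tr}(B_a^*\widetilde B_b)=L\delta_{ab},\qquad\operatorname{tr}(\Pi^\circ(r)^*\widetilde B_a)=0,\qquad J_a\Pi^\circ=0.\tag{4}$$
We have $\|\partial_m\Pi\|\le2\pi N$. Together with Lemma 3 and Cauchy–Schwarz, this gives
$$\|B_a\|,\ \|\widetilde B_a\|,\ \|\Pi^\circ(r)\|\le C,\qquad\Big\|\sum_av_a\widetilde B_a\Big\|_F^2=L^3\int\Big|\sum_av_a\Phi_a\Big|^2\le CL|v|^2.\tag{5}$$

For a measure $\sigma$, set
$$h(\sigma)=\Big(\int\Phi_a\,d\sigma\Big)_a\in\mathcal H:=(\mathbb C^K)^{3R},\qquad w(\sigma)=\int\omega\,d|\sigma|.$$
Suppose that $\|\nu\|_{TV}\le\|\mu\|_{TV}$, and put $\sigma=\nu-\mu$. Then $w(\sigma)=\int\omega\,d|\nu|$. Take $s_j=\mu_j/|\mu_j|$ in Lemma 3. We get
$$\|\mu\|_{TV}+\operatorname{Re}\sum_j\langle s_j,h_{j0}(\sigma)\rangle=\operatorname{Re}\int\langle Q,d\nu\rangle\le\|\nu\|_{TV}-c\,w(\sigma).$$
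So there are an absolute constant $C_1$ and a unit vector $u_*\in\mathcal H$, depending only on the $s_j$, such that
$$w(\sigma)\le C_1\sqrt R\,\operatorname{Re}\langle u_*,h(\sigma)\rangle.\tag{6}$$

In particular, $h(\sigma)=0$ forces $\sigma$ to be supported on $\{r_j\}$, and hence to vanish. This already proves recovery at separation $1.5/N$ for the full-data problem of [8, 9].

**Proposition 4.** There are absolute constants $\varepsilon,c,C>0$ with the following property. Let $\Lambda\ge C\kappa^4(K+\log L)$, and fix a unit vector $u_0\in\mathcal H$. The probability that some measure $\sigma$ satisfies
$$\operatorname{Re}\langle u_0,h(\sigma)\rangle\ge1,\quad|h(\sigma)|\le L,\quad w(\sigma)\le C_1\sqrt R,\quad|\mathcal Y\sigma|<\varepsilon\sqrt L\tag{7}$$
is at most $e^{-c\Lambda/\kappa^4}$.

*Proof of Theorem 1 from Proposition 4.* Let $\mathcal U$ consist of $u_*$ and a $1/2$-net of the unit sphere of each of the $3R$ blocks of $\mathcal H$. We can take $|\mathcal U|\le1+3R\cdot25^K$. With probability at least $1-\delta$, (7) has no solution for any $u_0\in\mathcal U$.

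For $\sigma=\nu-\mu$, put $\ell=\max_{u\in\mathcal U}\operatorname{Re}\langle u,h(\sigma)\rangle$. Then $\max_a|h_a(\sigma)|\le2\ell$, and $w(\sigma)\le C_1\sqrt R\,\ell$ by (6). If $\ell>0$, the measure $\sigma/\ell$ satisfies the first three conditions of (7) for some $u_0\in\mathcal U$. It must violate the fourth. In all cases, therefore,
$$\ell\le|\mathcal Y\sigma|/(\varepsilon\sqrt L).$$
Bernstein's inequality for polynomials and Taylor's formula give $|\Phi_{j0}-\mathbf 1_{\mathcal N_j}|\le C\omega$. Hence $|\sigma(\mathcal N_j)|\le2\ell+Cw(\sigma)$, and (1) follows. ∎

## 4. The resampling identity

### The coupling

Let $W(x)=\exp((1+|x|^2/\kappa^2)/4)$ and $\theta=1/(4W)\le1/4$. By (A), $\|W(\xi_i)\|_{L^4}\le2$. Independently for each entry $i=(l,k)$, draw:

- $x_i$ with the law of $\xi_i$;
- $b_i\in\{0,1\}$ with $\mathbb P(b_i=0\mid x_i)=\theta(x_i)$;
- $z_i$, independent of $(x_i,b_i)$, with density $(1-\theta)/(1-\mathbb E\theta(x_i))$ relative to the law of $x_i$.

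The last density lies in $[3/4,4/3]$. Put $z_i^\circ=z_i-\mathbb Ez_i$, so that $\mathbb E|z_i^\circ|^2\ge3/4$. Set
$$\xi_i=(1-b_i)x_i+b_iz_i,\qquad\eta_i=\frac{b_iz_i^\circ}{(1-\theta(x_i))\,\mathbb E|z_i^\circ|^2}.$$
Then $\xi$ has the same law as $x$, and we take $D=\xi$. Write $(Pf)(x)=\mathbb E[f(\xi)\mid x]$. This $L^2$ contraction is the tensor product of the mean-preserving operators
$$P_if=\theta f+(1-\theta)\,\mathbb Ef(z_i).$$

For $h\in\mathcal H$, define
$$A_{(l,k)}h=L^{-1/2}\sum_ah_{ak}B_ae_l,\qquad A(\xi)h=\sum_i\xi_iA_ih=L^{-1/2}\sum_aB_aDh_a.$$
Define $\widetilde A_i$ and $\widetilde A(\eta)$ in the same way from $\widetilde B_a$. By (4) and (5),
$$\sum_i\widetilde A_i^*A_i=I,\qquad\Big\|\sum_i\widetilde A_i^*\widetilde A_i\Big\|\le C,\qquad\Big\|\sum_iA_iA_i^*\Big\|\le\frac{CK}\Lambda.\tag{8}$$

We also need the following bound, for $(S,S')$ equal to $(\widetilde A,A)$, $(\widetilde A,\widetilde A)$ or $(A^*,A^*)$. For arbitrary families of vectors $u=(u_i)$ and $u'=(u_i')$,
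$$\Big|\sum_{i,i'}\langle S_iu_{i'},S'_{i'}u'_i\rangle\Big|\le\frac C\Lambda|u||u'|.\tag{9}$$
For $(\widetilde A,A)$, the sum is
$$\frac1L\sum_{a,a',k,k'}\ \sum_{l,l'}(\widetilde B_a^*B_{a'})_{ll'}\,\overline{(u_{l'k'})_{ak}}\,(u'_{lk})_{a'k'}.$$
Bound the inner sum using $\|\widetilde B_a^*B_{a'}\|\le C$. Cauchy–Schwarz in $(a,a',k,k')$ then gives $3CR|u||u'|/L$. The case $(\widetilde A,\widetilde A)$ is identical. For $(A^*,A^*)$, the sum is
$$\frac1L\sum_{a,k,l,l'}\overline{(B_a^*u_{l'k})_l}\,(B_a^*u'_{lk})_{l'},$$
and Cauchy–Schwarz applies directly.

**Lemma 5.** Let $h$ be a bounded measurable $\mathcal H$-valued function of $D$, with $U=Ph\ne0$. Suppose that $t:=K+\log(\|h\|^2/\|U\|^2)\le\Lambda$. Then
$$\Big|\mathbb E\big\langle\widetilde A(\eta)U(x),A(\xi)h(\xi)\big\rangle-\|U\|^2\Big|\le C\kappa^2\sqrt{t/\Lambda}\,\|U\|^2.$$

*Proof.* Let $\mathbb E_i$ integrate out $x_i$, and put $\Delta_i=I-\mathbb E_i$. We use the orthogonal Hoeffding decomposition $U=\sum_TU_T$. Here $U_T$ depends only on the variables in $T$ and is centered in each of them. Its *degree* is $|T|$.

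**Step 1: $U$ has low average degree.** If $f$ is a centered function of one variable, then $|\mathbb Ef(z_i)|=|\mathbb E\theta f|/(1-\mathbb E\theta)\le\|f\|/3$. Hence
$$\|WP_if\|\le\big(\tfrac14+\tfrac23\big)\|f\|\le\|f\|.$$
Put $W_T=\prod_{i\in T}W(x_i)$. Since $U_T=Ph_T$, tensorization gives $\sum_T\|W_TU_T\|^2\le\|h\|^2$. Apply Jensen's inequality to $\log W_T^2$ with the probability weights $|U_T(x)|^2/\|U\|^2$ on pairs $(T,x)$. We obtain
$$\mathcal E:=\sum_T\mathbb E\Big[|U_T|^2\sum_{i\in T}\Big(1+\frac{|x_i|^2}{\kappa^2}\Big)\Big]\le2\|U\|^2\log\frac{\|h\|^2}{\|U\|^2}\le2t\|U\|^2.\tag{10}$$
In particular, $\sum_i\|\Delta_iU\|^2=\sum_T|T|\,\|U_T\|^2\le\mathcal E$.

**Step 2: rewriting in terms of $U$.** For a function $f$ of one variable and $g=P_if$, we have
$$\mathbb Ef(z_i)=\frac{\mathbb E[(g/\theta)(z_i)]}{\mathbb E[1/\theta(z_i)]},\qquad f=\frac{g-(1-\theta)\mathbb Ef(z_i)}\theta.$$
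Since $\|1/\theta\|_{L^4}\le8$, Hölder's inequality gives $\|f\|_{L^{4/3}}\le C\|P_if\|$. Also $\|x_i\|_{L^4}\le C\kappa$. There are therefore a function $\chi_i\in L^2$ and an operator $Z_i$ on $L^2$, both of norm at most $C\kappa$, such that
$$\mathbb E[\bar\eta_if(\xi_i)\mid x_i]=\frac{\mathbb E[\overline{z_i^\circ}f(z_i)]}{\mathbb E|z_i^\circ|^2}=\langle\chi_i,P_if\rangle,$$
$$P_i(x_if)-x_iP_if=(1-\theta)\big(\mathbb E[z_if(z_i)]-x_i\,\mathbb Ef(z_i)\big)=Z_iP_if.$$
Let $Y_i=x_i+Z_i$, acting on the $i$th variable, and let $\gamma_i=Y_i1=P_ix_i$. Then $\chi_i$ and $\gamma_i$ are centered, $\|\gamma_i\|\le1$, and $\langle\chi_i,\gamma_i\rangle=1$.

For a family of centered functions $\psi_i(x_i)$, write $c_i^\psi f=\psi_i\mathbb E_if$. The adjoint is $\partial_i^\psi f=\mathbb E_i[\bar\psi_if]$. The identities above give $\mathbb E[\bar\eta_i\xi_{i'}h(\xi)\mid x]=\partial_i^\chi Y_{i'}U$. So the expectation in the lemma equals
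$$\Big\langle\Theta,\sum_iA_iY_iU\Big\rangle,\qquad\text{where }\Theta=\sum_i\widetilde A_ic_i^\chi U.$$
Decompose
$$Y_i=c_i^\gamma+\partial_i^\phi+\Delta_iY_i\Delta_i.\tag{11}$$
Here $\phi_i$ represents the functional $\mathbb E_iY_i\Delta_i$. It is centered, and $\|\phi_i\|\le C\kappa$.

**Step 3: an approximate isometry.** The following is a product-space analogue of the Skorokhod isometry. Let $(S,S')$ satisfy (9), and let $\psi_i,\psi'_i$ be centered with norms at most one. Then
$$\Big|\Big\langle\sum_iS_ic_i^\psi f,\sum_iS_i'c_i^{\psi'}f\Big\rangle-\sum_i\langle\psi_i,\psi_i'\rangle\langle S_if,S_i'f\rangle\Big|\le\frac C\Lambda\sum_i\|\Delta_if\|^2.\tag{12}$$
To see this, expand the first inner product. Its $(i,i)$ term is
$$\langle\psi_i,\psi_i'\rangle\big(\langle S_if,S_i'f\rangle-\langle S_i\Delta_if,S_i'\Delta_if\rangle\big).$$
Operators on different variables commute, so for $i\ne i'$ its $(i,i')$ term is $\langle S_i\partial_{i'}^{\psi'}f,S'_{i'}\partial_i^\psi f\rangle$. Sum this last expression over all pairs $(i,i')$, using (9) and $\|\partial_i^\psi f\|\le\|\Delta_if\|$. The remaining diagonal terms are controlled by $\|S_i^*S_i'\|\le C/\Lambda$, which is a special case of (9). This proves (12).

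**Step 4: the three terms of (11).** By (8), (10) and (12),
$$\|\Theta\|\le C\kappa\|U\|,\qquad\Big|\Big\langle\Theta,\sum_iA_ic_i^\gamma U\Big\rangle-\|U\|^2\Big|\le\frac{C\kappa\,\mathcal E}\Lambda.\tag{13}$$

The operator $\sum_iA_i^*c_i^\phi$ maps degree $d-1$ to degree $d$. By (8) and (12), its squared norm there is at most $C\kappa^2(K+d)/\Lambda$. Taking adjoints and summing over degrees gives
$$\Big\|\sum_iA_i\partial_i^\phi U\Big\|^2\le\frac{C\kappa^2}\Lambda\big(K\|U\|^2+\mathcal E\big).\tag{14}$$

The third term of (11) preserves each Hoeffding subspace. Write $\Delta_iY_i=x_i+Z_i'$, where $\|Z_i'\|\le C\kappa$. For any vectors $u_i$, (5) gives
$$\Big|\sum_iA_iu_i\Big|^2\le\frac C\Lambda\sum_{a,l}\Big|\sum_k(u_{lk})_{ak}\Big|^2.$$
Apply this to $u_i=\mathbf 1_{i\in T}\,x_iU_T$ and to $u_i=\mathbf 1_{i\in T}\,Z_i'U_T$. Cauchy–Schwarz in $k$ yields
$$\Big\|\sum_{i\in T}A_i(x_i+Z_i')U_T\Big\|^2\le\frac C\Lambda\,\mathbb E\Big[|U_T|^2\sum_{i\in T}(|x_i|^2+\kappa^2)\Big].$$
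By orthogonality over $T$, we get $\|\sum_iA_i\Delta_iY_i\Delta_iU\|^2\le C\kappa^2\mathcal E/\Lambda$. Combining this with (10), (13) and (14) proves the lemma. ∎

## 5. The remainder

We use two standard tools.

**Hanson–Wright inequality.** Let the pairs $(X_i,X_i')$ be independent, with centered $\kappa$-subgaussian components. For a fixed matrix $H$,
$$\mathbb P\big(|\langle X,HX'\rangle-\mathbb E\langle X,HX'\rangle|>s\big)\le C\exp\Big(-c\min\Big\{\frac{s^2}{\kappa^4\|H\|_F^2},\frac s{\kappa^2\|H\|}\Big\}\Big).\tag{15}$$
For real $X=X'$ this is [10, Theorem 1.1]. In general, separate real and imaginary parts, and apply Bernstein's inequality for subexponential sums to the diagonal. The off-diagonal sum is four times the average, over all index sets $I$, of the sum over $i\in I$, $i'\notin I$. Each such sum is a quadratic form in independent variables. By [10], its $L^p$ norm is at most $C\kappa^2(\sqrt p\|H\|_F+p\|H\|)$. The triangle inequality gives (15).

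**Gaussian comparison** [11, Lemmas 4.6 and 6.3]. Let $\zeta_l$ be independent, centered and $\kappa$-subgaussian, and let $V_l$ be vectors in a normed space. For $p\ge1$, the $L^p$ norm of $\|\sum\zeta_lV_l\|$ is at most $C\kappa$ times the same quantity with real standard Gaussian coefficients.

**Lemma 6.** Let $R\le L$. Suppose that $3R$ matrices $M_a\in\mathbb C^{L\times L}$ satisfy $\|M_a\|\le C$ and $\|\sum v_aM_a\|_F^2\le CL|v|^2$ for all $v$. Let $\zeta$ have independent, centered, $C\kappa$-subgaussian coordinates. Then the matrix $V$ with columns $M_a\zeta$ satisfies
$$\mathbb P(\|V\|>C'\kappa\sqrt L)\le3Re^{-\Lambda}.$$

*Proof.* Write $V=\sum_l\zeta_lV_l$, and first let $\zeta$ be real standard Gaussian. In Gaussian $L^2$, multiplication by $\zeta_l$ is $\partial_l+\partial_l^*$, and $[\partial_l,\partial_{l'}^*]=\delta_{ll'}$.

Let $(S_l)$ be either $(V_l)$ or $(V_l^*)$. For a vector-valued polynomial $f(\zeta)$ of degree at most $d$,
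$$\Big\|\sum_lS_l\partial_l^*f\Big\|^2=\sum_l\|S_lf\|^2+\sum_{l,l'}\langle S_l\partial_{l'}f,S_{l'}\partial_lf\rangle\le C(L+Rd)\|f\|^2.$$
Here we used the proof of (9) with $K=1$, together with $\sum_l\|\partial_lf\|^2\le d\|f\|^2$. By duality, the same bound holds for $\sum_lS_l\partial_lf$.

So multiplication by $V$ or $V^*$ has norm at most $C\sqrt{L+Rd}$ on such polynomials. For $p=\lceil\Lambda\rceil$,
$$\mathbb E\|V\|^{4p}\le\sum_a\mathbb E|(V^*V)^pe_a|^2\le3R\,(CL)^{2p}.$$
Gaussian comparison and Markov's inequality finish the proof. ∎

**Lemma 7.** Let $R\le L$ and $0<\varepsilon\le1$. Let $u=u(x)\in\mathcal H$ be any measurable function with $|u|\le1$. Put
$$q=\widetilde A(\eta)u,\qquad F(r)=L^{-1/2}D^*\Pi^\circ(r)^*q.$$
Then the event $\mathcal G=\{|q|\le C,\ \sup_r|F(r)|\le\varepsilon/\sqrt R\}$ satisfies
$$\mathbb P(\mathcal G^c)\le CL^3\,25^Ke^{-c\varepsilon^2\Lambda/\kappa^4}.$$

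*Proof.* Given $x$, or given $(x,b)$, the $\eta_i$ are independent, centered and $C\kappa$-subgaussian, with variances at most $C$. By (5) and (8), the linear map $\eta\mapsto q$ has Frobenius norm at most $C$ and operator norm at most $C/\sqrt\Lambda$. Applying (15) conditionally on $x$ gives $\mathbb P(|q|>C)\le Ce^{-c\Lambda/\kappa^4}$.

Fix $r$ and a unit vector $g\in\mathbb C^K$, and put $M_a=\widetilde B_a^*\Pi^\circ(r)$. Then
$$\langle g,F(r)\rangle=\langle\xi,H\eta\rangle,\qquad H_{(l,k),(l',k')}=L^{-1}\bar g_k\sum_a(M_a^*)_{ll'}u_{ak'}.$$
The matrix $H$ depends only on $x$. By (4) and (5),
$$\operatorname{tr}H=0,\qquad\|H\|_F^2\le C/L,\qquad\|H\|\le C\sqrt R/L.$$
Split $\xi=\xi'+\xi''$, where $\xi_i''=b_iz_i^\circ$ and $\xi_i'=(1-b_i)x_i+b_i\mathbb Ez_i$. Put $s=\varepsilon/(8\sqrt R)$.

Given $x$, the pairs $(\xi_i'',\eta_i)$ are independent, centered and $C\kappa$-subgaussian, and $\mathbb E[\overline{\xi_i''}\eta_i\mid x]=1$. The conditional mean of $\langle\xi'',H\eta\rangle$ is therefore $\operatorname{tr}H=0$. By (15), its modulus exceeds $s$ with probability at most $Ce^{-c\varepsilon^2\Lambda/\kappa^4}$.

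Next, $|H^*\xi'|\le\|V\|/L$, where $V$ has columns $M_a\xi'g$. This matrix does not involve $u$. The coordinates of $\xi'g$ are independent, centered and $C\kappa$-subgaussian. Lemma 6 gives $|H^*\xi'|\le C\kappa/\sqrt L$, except on an event of probability at most $3Re^{-\Lambda}$.

Given $(x,b)$ outside that event, $\langle\xi',H\eta\rangle$ is a $C\kappa^2/\sqrt L$-subgaussian linear form in $\eta$. Its modulus exceeds $s$ with probability at most $Ce^{-c\varepsilon^2\Lambda/\kappa^4}$.

Finally, by Bernstein's inequality for polynomials, $\sup|F|$ is at most twice the maximum of $|F|$ on a fixed grid of $CL^2$ points. Take a union bound over that grid and over a $1/2$-net of at most $25^K$ vectors $g$. ∎

## 6. Proof of Proposition 4

Let $\mathcal B$ be the set of matrices $D$ for which (7) has a solution. For each fixed $\sigma$, the matrices satisfying (7) form an open set. Countably many of these sets cover $\mathcal B$, so we can choose a solution $\sigma_D$ measurably.

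Put $h(D)=h(\sigma_D)$ on $\mathcal B$, and $h(D)=0$ elsewhere. Let $U=Ph$. By (7),
$$P\mathbf 1_{\mathcal B}\le\operatorname{Re}\langle u_0,U\rangle\le|U|\le L.\tag{16}$$
In particular, $\|U\|\ge\mathbb P(\mathcal B)$.

Suppose that $\mathbb P(\mathcal B)>e^{-c_1\Lambda/\kappa^4}$. The parameter in Lemma 5 then satisfies
$$t\le K+2\log L+2c_1\Lambda/\kappa^4.$$
If $c_1$ is small and the constant in the hypothesis on $\Lambda$ is large, that lemma gives
$$\tfrac12\|U\|^2\le\mathbb E\big[\,|U(x)|\;|\langle q,A(D)h(D)\rangle|\,\big].\tag{17}$$
Here $q$ is as in Lemma 7 with $u=U/|U|$, taking $u=0$ where $U=0$.

On $\mathcal B$, the definition of $\Pi^\circ$ gives
$$\langle q,A(D)h(D)\rangle=L^{-1/2}\langle q,\mathcal Y\sigma_D\rangle-\int\langle F,d\sigma_D\rangle.$$
By (4), $F$ and its gradient vanish at every $r_j$. Bernstein's inequality and Taylor's formula therefore give $|F|\le C\omega\sup|F|$. Using (7),
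$$|\langle q,A(D)h(D)\rangle|\le\mathbf 1_{\mathcal B}(D)\big(\varepsilon|q|+C\sqrt R\,\sup|F|\big).$$

On $\mathcal G$, the right side is at most $C\varepsilon\mathbf 1_{\mathcal B}(D)$. Its unrestricted $L^2$ norm is at most $CL^2$, because $|q|\le C|\eta|$, $\sup|F|\le C|\xi||q|$ and $\kappa^4RK\le L$. Substituting in (17) and using (16), we obtain
$$\tfrac12\|U\|^2\le C\varepsilon\,\mathbb E\big[|U|\,P\mathbf 1_{\mathcal B}\big]+CL^3\,\mathbb P(\mathcal G^c)^{1/2}\le C\varepsilon\|U\|^2+CL^3\,\mathbb P(\mathcal G^c)^{1/2}.$$

Fix $\varepsilon$ so that $C\varepsilon\le1/4$. If the constant in the hypothesis on $\Lambda$ is large enough, Lemma 7 gives
$$\mathbb P(\mathcal B)^2\le\|U\|^2\le e^{-c_2\Lambda/\kappa^4},$$
where $c_2>0$ does not depend on $c_1$. Choosing $c_1\le c_2/2$ yields a contradiction. This proves Proposition 4, and with it Theorem 1. ∎

## 7. Proof of Theorem 2

For $t\in\mathbb Z/L\mathbb Z$, let
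$$\mu^{(t)}=e_1\sum_{j=0}^{R-1}\delta_{(t/L,\;j/R)}.$$
These $L$ measures are distinct. They satisfy (S), since $1/R\ge1.5/N$. With row indices read modulo $L$,
$$(\mathcal Y\mu^{(t)})_p=R\,\mathbf 1_{R\mid p}\,D_{p-t,1}.$$
Put $I=R\mathbb Z\cap[-N,N]$ and $m=|I|\le2L/R$. The data are determined by $v_t=(D_{p-t,1})_{p\in I}\in\mathbb C^m$.

**(a)** For each $D$, the vectors $v_t$ take at most $2^m$ values. So the decoder is correct for at most $2^m$ values of $t$. Taking expectations gives $L/2\le2^m$.

The event $v_0=v_1$ is defined by $m$ homogeneous linear equations over $\mathbb F_2$, so it has probability at least $2^{-m}$. On this event the decoder fails for $\mu^{(0)}$ or for $\mu^{(1)}$. Hence $2\delta\ge2^{-m}$. The two inequalities together give $\log(L/\delta)\le CL/R$.

It remains to show $L\ge RK$. Suppose not. Fix a separated support, and draw the $RK$ coefficients as independent standard complex Gaussians. For every $D$, the measurement map on these coefficients has a nonzero kernel. Given $(D,y)$, the component in that kernel is still Gaussian, so the decoder succeeds with probability zero. By Fubini's theorem, this contradicts the hypothesis.

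**(b)** Choose a maximal family of shifts $t$, containing $0$, for which the sets $I-t$ are pairwise disjoint modulo $L$. It has $n\ge L/m^2$ members. The corresponding $v_t$ are independent standard Gaussians. By Markov's inequality, $|v_0|\le2\sqrt m$ with probability at least $3/4$.

Take a $1/4$-net of the unit sphere of $\mathbb C^m$ with at most $9^{2m}$ points. For a net point $g$, bounding the Gaussian density from below gives
$$\mathbb P\big(|v_t-8\sqrt m\,g|\le\sqrt m\big)\ge e^{-81m}m^m/m!\ge e^{-81m}.$$
The probability that some net point has no such $t\ne0$ is at most $9^{2m}\exp(-(n-1)e^{-81m})$. Since $1\le m\le2c\log L$, this is at most $1/4$ for small enough $c$.

Outside that event, the convex hull of the $v_t$ with $t\ne0$ has support function at least $5\sqrt m$ in every unit direction. It therefore contains the ball of radius $5\sqrt m$ about the origin. So, with probability at least $1/2$, we can write $v_0=\sum_{t\ne0}a_tv_t$ with $\sum|a_t|\le2/5$. The measure $\sum_ta_t\mu^{(t)}$ then produces the same data as $\mu^{(0)}$ and has smaller total variation. ∎
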